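\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\la}{\Lambda}
\newcommand{\de}{\Delta}
\newcommand{\gin}{\Gamma_{\rm in}}
\newcommand{\gout}{\Gamma_{\rm out}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
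\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Augmenting the Leech equation]{Augmenting the Leech equation without losing solutions: The largest augmentation and the least rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Leech equation, Toeplitz operators, lurking isometry, McMillan degree, Fock space, Drury--Arveson space}

\begin{abstract}
Ter Horst solved the rational Leech equation $GX=K$, $\|X\|_\infty\le 1$, by adjoining to $K$ a function $F$ for which $T_GT_G^*-T_KT_K^*-T_FT_F^*$ is positive and of finite rank, and asked whether solutions are lost in this way. For arbitrary bounded analytic data we determine all $F$ for which no solution is lost, and the least rank that such an $F$ can give. Ter Horst's function loses no solutions, but its rank can exceed the optimum by any amount. No spectral factorization is assumed. The main results also hold for operator-valued functions of noncommuting variables. In two commuting variables a reduction to finite rank can be impossible, even for scalar polynomials.
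\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$, with Toeplitz operators $T_G$, $T_K$ and Hankel operators $H_G$, $H_K$. By a theorem of Leech \cite{L14}, the set $\fS$ of all $X\in H^\infty_{p\times q}$ with
\begin{equation}\label{Leech1}
GX=K,\qquad \|X\|_\infty\le 1,
\end{equation}
is nonempty precisely when
\begin{equation}\label{pos}
\de:=T_GT_G^*-T_KT_K^*\ge 0.
\end{equation}
We assume \eqref{pos} throughout.

The lurking isometry method of Ball and Trent \cite{BT98} produces a solution as follows. Write $\de=\la\la^*$ with $\la:\sH\to\ell^2_+(\BC^m)$ injective. Let $S$ be the forward shift and $E$ the embedding onto the first coordinate. The operators $P=[\,S\la\ \ T_GE\,]$ and $Q=[\,\la\ \ T_KE\,]$ satisfy $PP^*=QQ^*$. Hence there is a unique partial isometry
\begin{equation}\label{Mintro}
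M_\circ=\begin{bmatrix}A&B\\ C&D\end{bmatrix}:\begin{bmatrix}\sH\\ \BC^q\end{bmatrix}\to\begin{bmatrix}\sH\\ \BC^p\end{bmatrix}
\quad\text{with}\quad PM_\circ=Q,\quad \kr M_\circ=\kr Q,
\end{equation}
and $D+zC(I-zA)^{-1}B$ belongs to $\fS$.

The space $\sH$ is usually infinite dimensional, even for rational data. Extending work of Trent \cite{T13}, ter Horst \cite{tH13} therefore passed to an augmented equation
\begin{equation}\label{Leech2}
G\,[\,X\ \ Y\,]=[\,K\ \ F\,],\qquad \|[\,X\ \ Y\,]\|_\infty\le 1,
\end{equation}
for which the dimension of the state space is the rank of
\[
\de_F:=T_GT_G^*-T_KT_K^*-T_FT_F^*.
\]
Put $\sN=\overline{\im H_G+\im H_K}$. The main theorem of \cite{tH13} says that if $R=GG^*-KK^*$ has an outer spectral factor $\Phi$, then a certain function $F_\Phi\in H^\infty_{m\times k}$, $k\le m$, satisfies
\begin{equation}\label{old}
\de_{F_\Phi}\ge0,\qquad \rank\de_{F_\Phi}\le\dim\sN .
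\end{equation}
It is left open there whether every solution of \eqref{Leech1} arises from a solution of \eqref{Leech2}. Frazho, ter Horst and Kaashoek gave a state space version of \eqref{old}, with the same bound, in \cite{FtHK1}. By methods that do not involve $F$ they then described $\fS$ for strictly positive rational data \cite{FtHK2,FtHK3} and for general data \cite{FtHK4}.

Here we study the possible choices of $F$. Call a bounded analytic function $F$, with any number of columns, \emph{admissible} if $\de_F\ge0$. Call it \emph{complete} if for every $X\in\fS$ there is a $Y$ satisfying \eqref{Leech2}. Complete functions are admissible. We find all complete functions and the least value of $\rank\de_F$ among them. Spectral factorization is replaced by the following construction, which is always available.
\begin{itemize}
\item[1.] With $A$ as in \eqref{Mintro}, put $\sR=\{h\in\sH\mid \|A^{*n}h\|=\|h\|\text{ for all }n\ge 0\}$.
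\item[2.] The restriction of $A^*$ to $\sR$ is a unilateral shift of some multiplicity $k\geq0$. Choose a unitary $U:\ell^2_+(\BC^k)\to\sR$ with $US=A^*U$.
\item[3.] The operator $\la U$ is an analytic Toeplitz operator. Let $F_\circ$ be its symbol.
\end{itemize}

We write $\delta(V)=\rank H_V\in\{0,1,\ldots,\infty\}$; for rational $V$ this is the McMillan degree. Let $\Xi$ be an inner function with
\begin{equation}\label{Xi}
\im T_\Xi=\kr\,[\,T_G\ \ -T_K\,].
\end{equation}

\begin{thm}\label{T:main}
Assume \eqref{pos}. Then $F_\circ\in H^\infty_{m\times k}$ with $k\le m$, and:
\begin{itemize}
\item[(i)] $\de_{F_\circ}\ge0$;
\item[(ii)] $\im\de_{F_\circ}\subset\sN$ and $\rank\de_{F_\circ}\le\delta(\Xi)\le\dim\sN$;
\item[(iii)] $F_\circ$ is complete; in fact, for $F=F_\circ$ the map $[\,X\ Y\,]\mapsto X$ is a bijection from the solutions of \eqref{Leech2} onto $\fS$;
\item[(iv)] if \eqref{Leech1} has more than one solution, then a function $F$ is complete if and only if $F=F_\circ Z$ for an analytic $Z$ with $\|Z\|_\infty\le1$.
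\end{itemize}
\end{thm}

In the situation of (iv) we thus have $\de_{F_\circ}\le\de_F$ for every complete $F$. The case of a unique solution is simpler, and is settled in Proposition \ref{P:unique}. The rank bound in \eqref{old} is finite only for rational data, whereas $\delta(\Xi)$ can be finite when $R$ has no outer spectral factor at all (Example \ref{E:nofactor}). The second theorem gives the optimal rank.

\begin{thm}\label{T:rank}
Assume \eqref{pos}. Let $\sN_\fS$ be the closed span of the spaces $\im T_GH_X$, $X\in\fS$, and put $\nu=\dim\sN_\fS$.
\begin{itemize}
\item[(i)] Every complete $F$ satisfies $\overline{\im\de_F}\supset\sN_\fS$, and equality holds for some complete $F$. Hence $\nu$ is the minimum of $\rank\de_F$ over all complete $F$. If \eqref{Leech1} has more than one solution, equality holds for $F_\circ$.
\item[(ii)] If some $X\in\fS$ has $\|X\|_\infty<1$, then $\nu=\rank\de_{F_\circ}=\delta(\Xi)$.
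\item[(iii)] The minimum of $\rank\de_F$ over all admissible $F$ is $\min_{X\in\fS}\delta(X)$.
\end{itemize}
\end{thm}

We shall see in Proposition \ref{P:tH} that $F_\Phi=F_\circ Z$ with $Z$ inner. So $F_\Phi$ is complete, which answers the question in \cite{tH13}. On the other hand, there are polynomial data with $\rank\de_{F_\circ}=0$ and $\rank\de_{F_\Phi}$ as large as we please. For rational data $F_\circ$ can be found by finite dimensional linear algebra (Proposition \ref{P:compute}).

Apart from the bound $k\le m$, \emph{both theorems hold, and will be proved, for operator-valued functions of $d$ noncommuting variables}. In particular, a solvable Leech equation with noncommutative rational data has a rational solution of degree at most $\delta(\Xi)$. The nearest earlier result known to us in that setting is the rational Fej\'er--Riesz theorem of Jury and Martin \cite{JM}. Leech's theorem and the lurking isometry are also available for commuting variables in the unit ball \cite{BTV01}, but there even \eqref{old} has no analogue.

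\begin{thm}\label{T:ball}
Let $T_V$ denote multiplication by $V$ on the Drury--Arveson space in two variables. There are scalar polynomials $G$ and $K$ satisfying \eqref{pos} such that $\de_F$ has infinite rank for every row multiplier $F$ with $\de_F\ge0$.
\end{thm}

Using the largest shift contained in a contraction is not a new idea. For a single Schur function it underlies the theory of defect functions and Darlington synthesis; see, e.g., \cite{BDFK97}. The point here is that one such shift serves all $X\in\fS$ at once and, unless $X$ is unique, nothing larger does.

Five sections follow. Section \ref{S:prelim} fixes the noncommutative setting and collects standard material. Theorems \ref{T:main} and \ref{T:rank} are proved in Sections \ref{S:main} and \ref{S:rank}. Section \ref{S:rat} treats $F_\Phi$ and rational data, and ends with examples. Theorem \ref{T:ball} is proved in Section \ref{S:ball}.

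\section{Preliminaries}\label{S:prelim}

Hilbert spaces are separable, subspaces are closed, and $\Pi_\sM$ is the orthogonal projection onto $\sM$. We use Douglas' lemma \cite{D66}: $T_1T_1^*\le T_2T_2^*$ if and only if $T_1=T_2J$ for a contraction $J$. We also use that for a contraction $T$,
\begin{equation}\label{attain}
\|Tx\|\ge\|x\|\quad\Longleftrightarrow\quad T^*Tx=x .
\end{equation}

Fix $d\ge1$. Let $\ell^2_+(\sU)$ be the space of square summable $\sU$-valued families indexed by the words in the letters $1,\ldots,d$. The isometry $E$ places a vector of $\sU$ at the empty word, and the isometry $S_i$ moves the entry at $\alpha$ to $i\alpha$. With $S=[\,S_1\ \cdots\ S_d\,]$, the operator $[\,S\ \ E\,]$ is unitary. For a word $\alpha=i_1\cdots i_n$ we put $|\alpha|=n$, $S_\alpha=S_{i_1}\cdots S_{i_n}$ and $S_\alpha^*=(S_\alpha)^*$, and likewise for other $d$-tuples. The direct sum of $d$ copies of $T$ is $T^{(d)}$.

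An operator $\ell^2_+(\sU)\to\ell^2_+(\sY)$ is \emph{analytic} if it commutes with each $S_i$. We write such operators as $T_V$ with $V\in H^\infty(\sU,\sY)$, and define $VW$ and $\|V\|_\infty$ by $T_{VW}=T_VT_W$ and $\|V\|_\infty=\|T_V\|$. If $T_V$ is an isometry, $V$ is \emph{inner}. Put
\[
\sN_V=\bigvee_{|\alpha|\ge1}\im S_\alpha^*T_VE,\qquad \delta(V)=\dim\sN_V .
\]
For $d=1$ these are the usual notions, and $\sN_V=\overline{\im H_V}$.

We need the Wold decomposition \cite{P89}. Let $V_1,\ldots,V_d$ be isometries on a space $\sR$, with orthogonal ranges and $\bigcap_n\bigoplus_{|\alpha|=n}V_\alpha\sR=\{0\}$. Then there are a space $\sE$ and a unitary $U:\ell^2_+(\sE)\to\sR$ with $US_i=V_iU$. In particular, every subspace invariant under all $S_i$ has the form $\im T_\Theta$ with $\Theta$ inner.

From now on $G\in H^\infty(\sY,\sV)$ and $K\in H^\infty(\sU,\sV)$ satisfy \eqref{pos}, and $\sU\neq\{0\}$. The definitions of the introduction carry over, with
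\[
\sN=\sN_G\vee\sN_K,\qquad \sN_\fS=\bigvee_{X\in\fS}T_G\sN_X .
\]
The lemmas of this section are standard; see \cite{BT98}, \cite[Section 2]{FtHK4} and \cite[Section 3.3]{BB}. We include the short proofs.

\begin{lem}\label{L:hankel}
{\rm(a)} We have $f\perp\sN_V$ if and only if $T_V^*S_\alpha f=S_\alpha T_V^*f$ for all $\alpha$.

{\rm(b)} If $\|V\|_\infty\le1$ and $\|T_V^*f\|=\|f\|$, then $f\perp\sN_V$.
\end{lem}

\begin{proof}
Since $SS^*+EE^*=I$, each $g$ satisfies
\[
T_V^*S_ig=S_iT_V^*g+EE^*T_V^*S_ig,
\]
and the two terms on the right are orthogonal. Now $f\perp\sN_V$ means $E^*T_V^*S_\alpha f=0$ for $|\alpha|\ge1$, so (a) follows by induction on $|\alpha|$. If $\|V\|_\infty\le1$ and $\|T_V^*g\|=\|g\|$, the identity gives $E^*T_V^*S_ig=0$ and $\|T_V^*S_ig\|=\|S_ig\|$. Induction yields (b).
\end{proof}

\begin{lem}\label{L:transfer}
Let $M=\left[\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right]:\sH\oplus\sU\to\sH^d\oplus\sY$ be a contraction, and let $A_i$, $B_i$ be the components of the columns $A$, $B$. There are an operator $W:\sH\to\ell^2_+(\sY)$ and an $X\in H^\infty(\sU,\sY)$ with
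\begin{equation}\label{transfer}
[\,W\ \ T_XE\,]=[\,SW^{(d)}\ \ E\,]M,\qquad WW^*+T_XT_X^*\le I .
\end{equation}
Moreover, $\sN_X=\overline{W\sC(M)}$, where $\sC(M)=\bigvee_{\alpha,i}\im A_\alpha B_i$.
\end{lem}

\begin{proof}
The identity in \eqref{transfer} says that
\[
E^*W=C,\quad S_i^*W=WA_i,\quad E^*T_XE=D,\quad S_i^*T_XE=WB_i .
\]
These relations, with $T_XS_i=S_iT_X$, define $\Omega(h,v)=Wh+T_Xv$ entry by entry. For $v=Eu+\sum S_iv_i$ we get
\[
\Omega(h,v)=E(Ch+Du)+\sum_i S_i\,\Omega(A_ih+B_iu,\,v_i).
\]
By induction on $n$, the part of $\Omega(h,v)$ on words of length less than $n$ has norm at most $\|(h,v)\|$. So $\Omega$ is a contraction. The formula for $\sN_X$ follows from the second and fourth relations.
\end{proof}

We call $X$ the \emph{transfer function} of $M$. It is determined by $D$ and the operators $CA_\alpha B_i$, which are the entries of $T_XE$.

Write $\de=\la\la^*$ with $\la:\sH\to\ell^2_+(\sV)$ injective, and put
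\[
P=[\,S\la^{(d)}\ \ T_GE\,]\ \text{ on }\sH^d\oplus\sY,\qquad Q=[\,\la\ \ T_KE\,]\ \text{ on }\sH\oplus\sU .
\]
From $SS^*+EE^*=I$ we obtain
\begin{equation}\label{stein}
\de-S\de^{(d)}S^*=T_GEE^*T_G^*-T_KEE^*T_K^*,
\end{equation}
that is, $PP^*=QQ^*$. Let $M_\circ$ be the partial isometry with $M_\circ Q^*=P^*$ and $\kr M_\circ=\kr Q$. Then $PM_\circ=Q$ and $\kr M_\circ^*=\kr P$. Consequently,
\begin{equation}\label{pair}
x\perp\kr Q,\quad y\perp\kr P,\quad Qx=Py\quad\Longrightarrow\quad M_\circ x=y,\quad M_\circ^*y=x .
\end{equation}

\begin{lem}\label{L:lurk}
Let $M$ be a contraction with $PM=Q$, and let $W$, $X$ be as in Lemma \ref{L:transfer}. Then $T_GW=\la$ and $X\in\fS$. In particular, $\la\sC(M)\subset\sN_\fS$ and $\delta(X)\le\rank\de$.
\end{lem}

\begin{proof}
Put $N=T_GW-\la$. Multiplying \eqref{transfer} by $T_G$ and subtracting $Q=PM$ gives $[\,N\ \ (T_GT_X-T_K)E\,]=[\,SN^{(d)}\ \ 0\,]M$. Iterating the first column shows that, for every $n$, the range of $N$ is supported on words of length at least $n$. So $N=0$, and the second column gives $GX=K$.
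\end{proof}

Given $X\in\fS$, we can apply these constructions to the data $(I,X)$ in place of $(G,K)$. Denote the resulting objects by $\sH_X$, $\la_X$, $P_X$, $Q_X$ and $M_X$. Thus $\la_X\la_X^*=I-T_XT_X^*$, and $M_X$ is the de Branges--Rovnyak realization of $X$; its transfer function is $X$ by Lemma \ref{L:lurk}. Note that $P_X=[\,S\la_X^{(d)}\ \ E\,]$ is injective. Since $T_G\la_X\la_X^*T_G^*=\la\la^*$, there is a co-isometry $\Gamma:\sH_X\to\sH$, depending on $X$, such that
\begin{equation}\label{Gamma}
T_G\la_X=\la\Gamma,\qquad T_GP_X=P\gout,\qquad T_GQ_X=Q\gin .
\end{equation}
Here $\gin=\Gamma\oplus I_\sU$ and $\gout=\Gamma^{(d)}\oplus I_\sY$.

\begin{lem}\label{L:unique}
If \eqref{Leech1} has more than one solution, then $\kr P\ne\{0\}$ and $\kr Q\ne\{0\}$.
\end{lem}

\begin{proof}
Let $X\in\fS$. By \eqref{Gamma},
\[
M_X\gin^*Q^*=P_X^*T_G^*=\gout^*M_\circ Q^*,\qquad M_X^*\gout^*P^*=Q_X^*T_G^*=\gin^*M_\circ^*P^*.
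\]
If $Q$ is injective we get $M_X\gin^*=\gout^*M_\circ$, and if $P$ is injective we get $\gout M_X=M_\circ\gin$. In either case the operators $D$ and $CA_\alpha B_i$ are the same for $M_X$ and $M_\circ$. Hence $X$ is the transfer function of $M_\circ$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

From here on $A$ and $B$ are the blocks of $M_\circ$, so that $A^*=[\,A_1^*\ \cdots\ A_d^*\,]$. Define
\[
\sR=\{h\in\sH\mid \|A_\alpha^*h\|=\|h\|\text{ for all words }\alpha\}.
\]
By \eqref{attain}, the vectors whose norm is preserved by a given contraction form a subspace. Hence $\sR$ is the largest subspace that is invariant under all $A_i^*$ and for which $A^*$ is isometric on $\sR^d$.

\begin{lem}\label{L:R}
{\rm(a)} For $\bh\in\sR^d$ we have
\[
(\bh,0)\perp\kr P,\qquad M_\circ(A^*\bh,0)=(\bh,0),\qquad \la A^*\bh=S\la^{(d)}\bh .
\]

{\rm(b)} The space $\sR^\perp$ is the closed span of $\sC(M_\circ)$ and the vectors $A_\alpha a_i$, where $(a_1,\ldots,a_d,y)$ runs through $\kr P$.

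{\rm(c)} There are a space $\sE_\circ$ and an isometry $U:\ell^2_+(\sE_\circ)\to\sH$ with range $\sR$ such that $US_i=A_i^*U$ for all $i$.
\end{lem}

\begin{proof}
For every $\bh\in\sH^d$ we have $M_\circ^*(\bh,0)=(A^*\bh,B^*\bh)$. So $\|A^*\bh\|=\|\bh\|$ if and only if $(\bh,0)\perp\kr P$ and $B^*\bh=0$. This gives the first two statements in (a), and applying $P$ to the second gives the third. It also shows that $\sR$ is the largest subspace invariant under all $A_i^*$ that is orthogonal to the spaces $\im B_i$ and the vectors $a_i$. This is (b).

The restrictions $A_i^*|_\sR$ are isometries with orthogonal ranges, and $\la A_i^*=S_i\la$ on $\sR$. If $h\in\bigoplus_{|\alpha|=n}A_\alpha^*\sR$, then $\la h$ is supported on words of length at least $n$. If this holds for all $n$, then $\la h=0$ and so $h=0$. The Wold decomposition now gives (c).
\end{proof}

By (a) and (c) the operator $\la U$ is analytic. We define $F_\circ$ by $T_{F_\circ}=\la U$. Then $T_{F_\circ}$ is injective, and
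\begin{equation}\label{Dcirc}
\de_{F_\circ}=\la\Pi_{\sR^\perp}\la^*\ge0,\qquad \overline{\im\de_{F_\circ}}=\overline{\la\sR^\perp}.
\end{equation}

\begin{prop}\label{P:complete}
For each $X\in\fS$ there is exactly one $Y$ satisfying \eqref{Leech2} with $F=F_\circ$. It is given by $T_Y=\la_X\Gamma^*U$.
\end{prop}

\begin{proof}
The operator $T=\la_X\Gamma^*U$ satisfies $T_GT=\la U$ and $TT^*\le I-T_XT_X^*$. We show that it is analytic. Take $\bh\in\sR^d$ and put $(\bg,y)=M_X(\Gamma^*A^*\bh,0)$. Then
\begin{equation}\label{step}
P_X(\bg,y)=\la_X\Gamma^*A^*\bh .
\end{equation}
Apply $T_G$. By \eqref{Gamma} and Lemma \ref{L:R}(a),
\[
P(\Gamma^{(d)}\bg,y)=\la A^*\bh=P(\bh,0).
\]
Since $(\bh,0)\perp\kr P$, it is the unique vector of least norm with this image under $P$. But $\|(\Gamma^{(d)}\bg,y)\|\le\|(\bg,y)\|\le\|\bh\|$. Therefore $\Gamma^{(d)}\bg=\bh$, $y=0$ and $\|\bg\|=\|\bh\|$, and \eqref{attain} gives $\bg=\Gamma^{*(d)}\bh$. Now \eqref{step} says that $S_i\la_X\Gamma^*=\la_X\Gamma^*A_i^*$ on $\sR$. Hence $S_iT=TS_i$.

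Conversely, suppose $Y$ satisfies \eqref{Leech2} with $F=F_\circ$. Then $T_Y=\la_XJ$ for a contraction $J$, and $\la\Gamma J=T_GT_Y=\la U$. Thus $\Gamma J=U$ is an isometry, and \eqref{attain} gives $J=\Gamma^*U$.
\end{proof}

The next two proofs use the following solutions. For unit vectors $a\in\kr P$ and $b\in\kr Q$ put
\[
M_{a,b}=M_\circ+\langle\,\cdot\,,b\rangle a .
\]
This is a partial isometry with $PM_{a,b}=Q$ and $M_{a,b}b=a$. Its transfer function belongs to $\fS$ by Lemma \ref{L:lurk}.

\begin{prop}\label{P:max}
Assume $\kr P\ne\{0\}$ and $\kr Q\ne\{0\}$. If $F\in H^\infty(\sE,\sV)$ is complete, then $F=F_\circ Z$ with $\|Z\|_\infty\le1$.
\end{prop}

\begin{proof}
Since $F$ is admissible and $\la$ is injective, there is a unique contraction $\Psi$ with $T_F=\la\Psi$. We claim that for all unit vectors $a\in\kr P$, $b\in\kr Q$,
\begin{equation}\label{key}
\big\langle(\Psi S\be,0),b\big\rangle=\big\langle(\Psi^{(d)}\be,0),a\big\rangle\qquad(\be\in\ell^2_+(\sE)^d).
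\end{equation}

Let $W$ and $X$ be associated with $M_{a,b}$ as in Lemma \ref{L:transfer}. By \eqref{transfer}, $W=\la_XJ$ for a contraction $J$. From $T_GW=\la$ we get $\Gamma J=I$, so $J=\Gamma^*$ by \eqref{attain}. The identity in \eqref{transfer} now reads $Q_X\gin^*=P_X\gout^*M_{a,b}$. Since $Q_X=P_XM_X$ and $P_X$ is injective, it follows that $M_X\gin^*=\gout^*M_{a,b}$. In particular, $M_X$ maps the unit vector $\gin^*b$ to the unit vector $\gout^*a$. Hence
\begin{equation}\label{back}
M_X^*\gout^*a=\gin^*b .
\end{equation}
As $F$ is complete, there is a $Y$ satisfying \eqref{Leech2} for this $X$. Write $T_Y=\la_X\Psi_X$. Applying $T_G$ gives $\Gamma\Psi_X=\Psi$. Because $T_Y$ is analytic,
\[
Q_X(\Psi_XS\be,0)=T_YS\be=P_X(\Psi_X^{(d)}\be,0),
\]
and so $M_X(\Psi_XS\be,0)=(\Psi_X^{(d)}\be,0)$. Take the inner product with $\gout^*a$ and use \eqref{back}. This proves \eqref{key}.

The operator $\Psi$ does not depend on $a$ or $b$. Replacing $a$ by $-a$, we see that both sides of \eqref{key} vanish. So $(\Psi S\be,0)\perp\kr Q$ and $(\Psi^{(d)}\be,0)\perp\kr P$. The images of these vectors under $Q$ and $P$, respectively, both equal $T_FS\be$. By \eqref{pair} the two vectors have the same norm, and $A^*\Psi^{(d)}\be=\Psi S\be$. Thus
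\[
A_i^*\Psi=\Psi S_i,\qquad \|A_i^*\Psi e\|=\|\Psi e\|\quad(e\in\ell^2_+(\sE)).
\]
It follows that $\im\Psi\subset\sR$. Hence $T_Z:=U^*\Psi$ is an analytic contraction, and $T_{F_\circ}T_Z=\la\Psi=T_F$.
\end{proof}

\begin{prop}\label{P:range}
If $\kr P=\{0\}$ or $\kr Q\ne\{0\}$, then $\im\de_{F_\circ}\subset\sN_\fS$.
\end{prop}

\begin{proof}
Put $\sC=\{h\in\sH\mid\la h\in\sN_\fS\}$. By \eqref{Dcirc} we have to show that $\sR^\perp\subset\sC$. Lemma \ref{L:lurk} gives $\sC(M_\circ)\subset\sC$. By Lemma \ref{L:R}(b) it remains to show that $A_\alpha a_i\in\sC$ for each unit vector $a=(a_1,\ldots,a_d,y)$ in $\kr P$.

If such an $a$ exists, then by assumption there is a unit vector $b=(b',u)$ in $\kr Q$. Here $u\ne0$, because $\la$ is injective. The blocks $\wt A$, $\wt B$ of $M_{a,b}$ satisfy
\[
\wt A_ih=A_ih+\langle h,b'\rangle a_i,\qquad \wt B_iu=B_iu+\|u\|^2a_i .
\]
Consequently
\[
\wt A_\alpha\wt B_iu-A_\alpha B_iu-\|u\|^2A_\alpha a_i\in\operatorname{span}\{A_\beta a_j\mid |\beta|<|\alpha|,\ 1\le j\le d\}.
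\]
The first two terms on the left lie in $\sC$ by Lemma \ref{L:lurk}. Induction on $|\alpha|$ gives $A_\alpha a_i\in\sC$.
\end{proof}

\begin{lem}\label{L:Xi}
Put $L=[\,G\ \ -K\,]$, and let $\Xi$ be as in \eqref{Xi}. Then $T_L$ is injective on $\sN_\Xi$, and
\[
\sN_\fS\subset\overline{T_L\sN_\Xi}\subset\sN .
\]
In particular, $\nu\le\delta(\Xi)\le\dim\sN$. If some $X\in\fS$ has $\|X\|_\infty<1$, then the first inclusion is an equality.
\end{lem}

\begin{proof}
For $|\alpha|\ge1$ we have $T_\Xi^*S_\alpha^*T_\Xi E=S_\alpha^*E=0$. So $\sN_\Xi\perp\kr T_L$, which is the first claim. Since $T_\Xi^*T_L^*=0$, Lemma \ref{L:hankel}(a) shows that $f\perp T_L\sN_\Xi$ if and only if
\begin{equation}\label{perp}
S_\alpha T_L^*f\perp\kr T_L\quad\text{for all }\alpha .
\end{equation}
If $f\perp\sN=\sN_L$, then $S_\alpha T_L^*f=T_L^*S_\alpha f$, so \eqref{perp} holds. This proves the second inclusion.

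For any $X\in\fS$, the space $\kr T_L$ consists of the pairs $(T_Xv+w,v)$ with $v\in\ell^2_+(\sU)$ and $w\in\kr T_G$. Hence \eqref{perp} holds if and only if, for all $\alpha$,
\begin{equation}\label{two}
T_X^*S_\alpha T_G^*f=S_\alpha T_K^*f\quad\text{and}\quad S_\alpha T_G^*f\perp\kr T_G .
\end{equation}
As $T_K^*=T_X^*T_G^*$, the first condition holds for all $\alpha$ precisely when $f\perp T_G\sN_X$. This proves the first inclusion.

Now let $\|X\|_\infty<1$ and $f\perp\sN_\fS$. Write $\kr T_G=\im T_\Theta$. For every constant $Z$ of small norm, $X+\Theta Z\in\fS$. So the first condition in \eqref{two} holds both for $X$ and for $X+\Theta Z$, and hence $T_Z^*T_\Theta^*S_\alpha T_G^*f=0$. Since $\sU\ne\{0\}$, varying $Z$ gives $T_\Theta^*S_\alpha T_G^*f=0$. This is the second condition in \eqref{two}. Thus $f\perp T_L\sN_\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Item (i) is in \eqref{Dcirc}, and (iii) is Proposition \ref{P:complete}. If $[\,X\ Y\,]$ solves \eqref{Leech2} for $F_\circ$ and $\|Z\|_\infty\le1$, then $[\,X\ \ YZ\,]$ solves it for $F_\circ Z$. So $F_\circ Z$ is always complete. The other half of (iv) follows from Lemma \ref{L:unique} and Proposition \ref{P:max}.

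For (ii), append a zero column to both $G$ and $K$. This leaves $\de$, $\la$ and $\sN$ unchanged. It replaces $M_\circ$ by $M_\circ\oplus0$ and, up to the order of the coordinates, $\Xi$ by $\Xi\oplus I_2$. So $F_\circ$ and $\delta(\Xi)$ are unchanged too. For the new data $\kr Q\ne\{0\}$, and (ii) follows from Proposition \ref{P:range} and Lemma \ref{L:Xi}.

Finally, let $d=1$ and $\sV=\BC^m$. Any $m+1$ columns in $H^\infty_{m\times1}$ are linearly dependent over the integral domain $H^\infty$. Since $T_{F_\circ}$ is injective, $\dim\sE_\circ\le m$.
\end{proof}

\section{Proof of Theorem \ref{T:rank}}\label{S:rank}

\begin{proof}[Proof of Theorem \ref{T:rank}]
Let $F$ be complete and $f\in\kr\de_F$. Given $X\in\fS$, choose $Y$ as in \eqref{Leech2} and put $V=[\,X\ Y\,]$. Then
\[
\|T_V^*T_G^*f\|^2=\|T_K^*f\|^2+\|T_F^*f\|^2=\|T_G^*f\|^2 .
\]
By Lemma \ref{L:hankel}(b), $T_G^*f$ is orthogonal to $\sN_V$, which contains $\sN_X$. Thus $f\perp\sN_\fS$, and the inclusion in (i) follows. If there is more than one solution, equality holds for $F_\circ$ by Lemma \ref{L:unique} and Proposition \ref{P:range}.

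Next take any $X\in\fS$, and let $Y_X$ be the function $F_\circ$ belonging to the data $(I,X)$. These data have $X$ as their only solution, and $P_X$ is injective. By \eqref{Dcirc} and Proposition \ref{P:range}, the operator $\Sigma=I-T_XT_X^*-T_{Y_X}T_{Y_X}^*$ is positive with range in $\sN_X$. For $F=GY_X$, therefore, $[\,X\ Y_X\,]$ solves \eqref{Leech2}, and $\de_F=T_G\Sigma T_G^*$ has range in $T_G\sN_X$. If $\fS=\{X\}$, this $F$ is complete, and the proof of (i) is finished.

In general this $F$ is admissible, with $\rank\de_F\le\delta(X)$. Conversely, for any admissible $F$, Lemma \ref{L:lurk} applied to \eqref{Leech2} gives an $X\in\fS$ with $\delta(X)\le\rank\de_F$. This proves (iii).

Finally, $\nu\le\rank\de_{F_\circ}\le\delta(\Xi)$ by (i) and Theorem \ref{T:main}. Under the hypothesis of (ii), $\nu=\delta(\Xi)$ by Lemma \ref{L:Xi}.
\end{proof}

It remains to describe the complete functions when the solution is unique. In one variable this reduces to a classical fact, so a largest complete function exists for all data.

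\begin{prop}\label{P:unique}
Let $d=1$ and $\fS=\{X\}$. There is a function $F_*$ such that the complete functions are exactly the products $F_*Z$ with $\|Z\|_\infty\le1$.
\end{prop}

\begin{proof}
Put $N(e^{it})=I-X(e^{-it})X(e^{-it})^*$. By \cite[Propositions V.4.1 and V.4.2]{NFBK} there is an outer function $O$ with $O^*O\le N$ a.e., such that every bounded analytic $V$ with $V^*V\le N$ a.e.\ equals $Z'O$ for a contractive analytic $Z'$. Put $Y_*(z)=O(\bar z)^*$. Taking $V(z)=Y(\bar z)^*$, we see that $\|[\,X\ Y\,]\|_\infty\le1$ if and only if $Y=Y_*Z$ with $\|Z\|_\infty\le1$. So $F_*=GY_*$ will do.
\end{proof}

\begin{example}
Proposition \ref{P:unique} fails for $d=2$. Let $e_1,e_2$ be the standard basis of $\BC^2$ and $f=S_1Ee_1+S_2Ee_2$. Take $G=I_2$, and let $K\in H^\infty(\BC,\BC^2)$ be given by $T_KE=\frac12f$. The only solution is $K$, and every admissible $F$ is complete. Let $\sigma$ be $\operatorname{diag}(1,\frac13)$ or $\operatorname{diag}(\frac13,1)$, and $\Sigma=E\sigma E^*$. The operator
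\[
(EE^*-\Sigma)+(S\Sigma^{(2)}S^*-\tfrac14ff^*)
\]
is positive, because $\sigma\le I$ and $\frac14(\sigma_{11}^{-1}+\sigma_{22}^{-1})=1$. So it equals $T_FEE^*T_F^*$ for a polynomial $F$. By \eqref{stein} for the data $(I,[\,K\ F\,])$, the difference $N=\de_F-\Sigma$ satisfies $N=SN^{(2)}S^*$. Hence $\de_F=\Sigma$.

If $F_*$ existed, then $0\le\de_{F_*}\le\Sigma$ for both choices of $\sigma$. So $\de_{F_*}=E\tau E^*$ with $\tau_{11},\tau_{22}\le\frac13$. But \eqref{stein} gives $\frac14ff^*\le S\de_{F_*}^{(2)}S^*+EE^*$, and testing on $f$ yields $1\le\tau_{11}+\tau_{22}$, a contradiction.
\end{example}

\section{The function $F_\Phi$ and the case of rational data}\label{S:rat}

In this section $G$ and $K$ are matrix-valued. For any $d$, a matrix-valued $V$ has $\delta(V)<\infty$ precisely when its formal power series is rational \cite{Fl74}.

\begin{cor}
Let $d\ge1$, and let $G$ and $K$ be rational. Then $F_\circ$ is a rational matrix function with $\sN_{F_\circ}\subset\sN$, and \eqref{Leech1} has a rational solution with
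\[
\delta(X)\le\nu\le\delta(\Xi)\le\delta([\,G\ K\,]).
\]
\end{cor}

\begin{proof}
The degree bounds follow from Theorem \ref{T:rank} and Lemma \ref{L:Xi}. The identity $Q=PM_\circ$ for the data $(G,[\,K\ F_\circ\,])$, together with Theorem \ref{T:main}(ii), gives $\im T_{F_\circ}E\subset S\sN^d+\im T_GE$. This space is finite dimensional and $T_{F_\circ}$ is injective, so $\dim\sE_\circ<\infty$. Applying $S_\alpha^*$ with $|\alpha|\ge1$ gives $\sN_{F_\circ}\subset\sN$.
\end{proof}

For the rest of the section $d=1$. We recall the construction of \cite{tH13}. Suppose $T_R=T_\Phi^*T_\Phi$, where $\Phi$ is analytic and $T_\Phi$ has dense range. Put $\sM_\Phi=\{f\mid T_\Phi^*f\in\sN\}$, and let $\Theta$ be inner with $\im T_\Theta=\sM_\Phi^\perp$. Then $F_\Phi=\Phi^*\Theta$ is analytic, with $T_{F_\Phi}=T_\Phi^*T_\Theta$; see \cite[Proposition 2.3]{tH13}. Rationality is not needed for the next result.

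\begin{prop}\label{P:tH}
If $R$ has an outer spectral factor $\Phi$, then $F_\Phi=F_\circ Z$ with $Z$ inner. Hence $F_\Phi$ is complete, and
\[
\rank\de_{F_\Phi}=\rank\de_{F_\circ}+\dim\kr T_Z^* .
\]
\end{prop}

\begin{proof}
We have $\sM_\Phi^\perp=\overline{T_\Phi\sN^\perp}$ and $T_R=\de+H_GH_G^*-H_KH_K^*$. So $T_\Phi^*T_\Phi g=\la\la^*g$ for $g\in\sN^\perp$. Therefore $T_\Phi g\mapsto\la^*g$ extends to an isometry $J:\im T_\Theta\to\sH$, and $\la JT_\Theta=T_\Phi^*T_\Theta=T_{F_\Phi}$. By Theorem \ref{T:main}(ii), $\de_{F_\circ}$ vanishes on $\sN^\perp$. By \eqref{Dcirc} this means that $\im J\subset\sR$. Thus $T=U^*JT_\Theta$ is an isometry with $T_{F_\circ}T=T_{F_\Phi}$. It is analytic because $T_{F_\circ}$ is injective; say $T=T_Z$. Finally, $\de_{F_\Phi}=\la(I-UT_ZT_Z^*U^*)\la^*$, and its rank is the codimension of $\im UT_Z$ in $\sH$.
\end{proof}

For rational data, state space formulas for $F_\Phi$ and for the partial isometry of the augmented equation are given in \cite[Theorems 1.1 and 1.2]{FtHK1}. One controllability computation then removes the excess rank.

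\begin{prop}\label{P:compute}
Let $G$ and $K$ be rational. Write $\de_{F_\Phi}=\wt\la\wt\la^*$ with $\wt\la$ injective on a finite dimensional space $\wt\sH$. Let $[\,\wt A\ \ \wt B_K\ \ \wt B_F\,]$ be the first block row of the partial isometry \eqref{Mintro} for the data $(G,[\,K\ F_\Phi\,])$. Then
\[
\de_{F_\circ}=\wt\la\,\Pi_\sC\,\wt\la^*,\quad\text{where}\quad \sC=\sum_{j\ge0}\im\wt A^{j}\big(I-\wt A\wt A^*-\wt B_F\wt B_F^*\big).
\]
\end{prop}

\begin{proof}
Put $U_1=UT_Z$ and $\sR_1=\im U_1\subset\sR$. Then $T_{F_\Phi}=\la U_1$ and $U_1S=A^*U_1$. Since $\wt\la$ is unique up to a unitary factor, we may take $\wt\sH=\sR_1^\perp$ and $\wt\la=\la|_{\wt\sH}$. Use $U_1E$ to identify the input space of $F_\Phi$ with $\sR_1\ominus A^*\sR_1$. The operators $P$ and $Q$ of the augmented data then become the restrictions of the original $P$ and $Q$ to the orthogonal complements of $\sR_1\oplus\{0\}$ and $A^*\sR_1\oplus\{0\}$, respectively.

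By Lemma \ref{L:R}(a), $M_\circ$ maps $A^*\sR_1\oplus\{0\}$ unitarily onto $\sR_1\oplus\{0\}$. So it restricts to a partial isometry between these complements, with kernel $\kr Q$. This restriction is therefore the partial isometry of the augmented data. Hence
\[
A|_{\wt\sH}=\wt A,\qquad I-AA^*=(I-\wt A\wt A^*-\wt B_F\wt B_F^*)\oplus0 .
\]
As $\sR=\bigcap_j\kr\,(I-AA^*)A^{*j}$, we get $\sR^\perp=\sC$. Now apply \eqref{Dcirc}.
\end{proof}

The function $F_\circ$ is then obtained, up to a constant unitary right factor, by factoring the finite rank operator
\[
(T_{F_\circ}E)(T_{F_\circ}E)^*=T_GEE^*T_G^*-T_KEE^*T_K^*-\de_{F_\circ}+S\de_{F_\circ}S^* .
\]

\begin{example}
Let $g(z)=z(z-2)^{n}$, $G=[\,1\ \ g\,]$ and $K=1$. We can take $\la=T_g$, and then $M_\circ(h,u)=(S^*h,(u,E^*h))$. So $A=S^*$, $\sR=\sH$, $F_\circ=g$ and $\de_{F_\circ}=0$. On the other hand, $\Phi=(z-2)^n$ and $\Theta=z^{n+1}$, so $F_\Phi=z(1-2z)^n$. Here $Z$ is a Blaschke product of degree $n$, and $\rank\de_{F_\Phi}=n$. Appending a zero column to $G$ and to $K$ gives an example with the same ranks and infinitely many solutions.
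\end{example}

\begin{example}
Let $G=[\,1\ \ z^n\,]$ and $K=0$. Then $\nu=\delta(\Xi)=\dim\sN=n$, so both inequalities in Theorem \ref{T:main}(ii) can be equalities. Since $X=0$ is a solution, an admissible $F$ can reach rank $0$. But every admissible $F$ with $\rank\de_F<n$ loses solutions.
\end{example}

\begin{example}\label{E:nofactor}
Let $G_0$, $K_0$ be rational rows satisfying \eqref{pos}, with $G_0G_0^*\not\equiv K_0K_0^*$ on the circle. Put $V(z)=[\,1\ \ e^z\,]^\top$, $G=VG_0$ and $K=VK_0$. Then $\dim\sN=\infty$. An outer spectral factor of $R$ would be a row $[\,\phi_1\ \phi_2\,]$ with $\phi_2=e^{1/z}\phi_1$ on the circle. This is impossible, since $e^{1/z}$ is not meromorphic in the disc. However, $\Xi$ is the same as for $(G_0,K_0)$, so $\de_{F_\circ}$ has finite rank.
\end{example}

\section{Proof of Theorem \ref{T:ball}}\label{S:ball}

The Drury--Arveson space on the unit ball of $\BC^2$ has reproducing kernel $(1-\langle z,w\rangle)^{-1}$. The monomials are orthogonal, with $\|z_1^az_2^b\|^2=a!\,b!/(a+b)!$. Put $\phi=z_1^2z_2^2$ and
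\[
\beta_n=\frac{\|\phi^n\|^2}{\|\phi^{n-1}\|^2}=\frac{n(2n-1)}{2(4n-1)(4n-3)},\qquad \mu=\|T_\phi+T_\phi^*\| .
\]

\begin{lem}\label{L:eig}
We have $\mu^2>49/192$, and $(T_\phi+T_\phi^*)g=\mu g$ for some $g\ne0$ in the closed span of the powers of $\phi$.
\end{lem}

\begin{proof}
For a monomial $\zeta=z_1^az_2^b$ of degree $N$,
\[
\frac{\|z_1z_2\zeta\|^2}{\|\zeta\|^2}=\frac{(a+1)(b+1)}{(N+1)(N+2)}\le\frac{N+2}{4(N+1)} .
\]
Equality holds if $a=b$, and the bound decreases with $N$. Hence $\|\zeta\phi^n\|^2\le\beta_n\|\zeta\phi^{n-1}\|^2$. The operator $T_\phi+T_\phi^*$ is a direct sum of Jacobi matrices with zero diagonal and nonnegative entries, one for each chain $\zeta,\zeta\phi,\zeta\phi^2,\ldots$ with $\zeta$ not divisible by $\phi$. All of them are dominated entrywise by the matrix $J$ for $\zeta=1$, whose off-diagonal entries are $\sqrt{\beta_n}$. So $\mu=\|J\|$, and this is the largest point of the spectrum of $J$.

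The leading $4\times4$ block of $J$ has characteristic polynomial
\[
x^4-(\beta_1+\beta_2+\beta_3)x^2+\beta_1\beta_3=x^4-\tfrac{379}{1155}x^2+\tfrac5{396},
\]
which is negative at $x^2=49/192$. Thus $\mu^2>49/192>1/4$. Since $\beta_n\to1/16$, the essential spectrum of $J$ is $[-\frac12,\frac12]$. Hence $\mu$ is an eigenvalue of $J$.
\end{proof}

\begin{lem}\label{L:noideal}
If $\pi$ is a polynomial and $g\perp\pi\,\BC[z_1,z_2]$, then $\pi=0$.
\end{lem}

\begin{proof}
Put $\gamma_n=\langle\phi^n,g\rangle$. Since $T_\phi^*\phi^n=\beta_n\phi^{n-1}$,
\begin{equation}\label{rec}
\mu\gamma_n=\gamma_{n+1}+\beta_n\gamma_{n-1}\qquad(n\ge1).
\end{equation}
As $g\ne0$ and $\beta_n\ne0$, the sequence $(\gamma_n)$ is not eventually zero.

Suppose $\pi\ne0$. After multiplying $\pi$ by a monomial, we may assume that the coefficients $c_j$ of the monomials $\phi^j$ in $\pi$ are not all zero. Then $\sum_jc_j\gamma_{n+j}=\langle\pi\phi^n,g\rangle=0$ for all $n$. So for large $n$, $\gamma_n$ is a nonempty finite sum of terms $r(n)\lambda^n$, with distinct $\lambda\ne0$ and nonzero polynomials $r$. Insert this in \eqref{rec} and clear denominators. The sequences $n^j\lambda^n$ are linearly independent, so each term satisfies the polynomial identity
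\[
2(4x-1)(4x-3)\big(\mu r(x)-\lambda r(x+1)\big)=\lambda^{-1}x(2x-1)\,r(x-1).
\]
Taking $x=\frac14$ and $x=\frac34$ gives two zeros of $r$, so $s:=\deg r\ge2$. Dividing by $2(4x-1)(4x-3)r(x)$ and letting $x\to\infty$, we find
\[
\mu=\lambda\Big(1+\frac sx\Big)+\frac1{16\lambda}\Big(1+\frac1{2x}-\frac sx\Big)+O(x^{-2}).
\]
Thus $\mu=\lambda+1/(16\lambda)$, and $t:=16\lambda^2$ equals $1-1/(2s)$, which lies in $[\frac34,1)$. Therefore $\mu^2=(1+t)^2/(16t)\le49/192$. This contradicts Lemma \ref{L:eig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ball}]
Take $G=1+\frac\mu2-\phi$ and $K=1-\frac\mu2+\phi$. Then
\[
\de=2(\mu I-T_\phi-T_\phi^*)\ge0,\qquad \de g=0,
\]
and $\de$ has infinite rank. Suppose $\de_F$ is positive and of finite rank. Then $F\ne0$, and there is a finite row $\ell$ of analytic functions with
\[
G(z)\overline{G(w)}-K(z)\overline{K(w)}-F(z)F(w)^*=(1-\langle z,w\rangle)\,\ell(z)\ell(w)^* .
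\]
The lurking isometry gives a constant contraction $M$ with
\[
[\,z_1\ell(z)\ \ z_2\ell(z)\ \ G(z)\,]\,M=[\,\ell(z)\ \ K(z)\ \ F(z)\,].
\]
If $A_1$, $A_2$, $C$ are the entries of the first block column of $M$, then $\ell=GC(I-z_1A_1-z_2A_2)^{-1}$. So $\ell$ is rational, and hence so is every entry of $F$. Let $\pi$ be the numerator of a nonzero entry. From $0\le\langle\de_Fg,g\rangle=-\|T_F^*g\|^2$ we get $g\perp\im T_F$, and $\im T_F$ contains $\pi\,\BC[z_1,z_2]$. This contradicts Lemma \ref{L:noideal}.
\end{proof}

\end{document}
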